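# Total positivity of finite order and a K-theoretic Edrei–Thoma theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all power series $H$ such that $H(z)/(1-z)^{n-1}$ is totally positive of order $n$ for every $n$. They are exactly the positive specializations of the dual Grothendieck polynomials, so this settles a classification problem of Yeliussizov. The continuous analogue characterizes Bondesson's class by total positivity. As a consequence we obtain the exact order of total positivity of every bell-shaped density and every generalized gamma convolution. Simon's formulas for the order of Beta–Gamma products and of positive stable laws are special cases.

## 1. Introduction

A function $f\ge 0$ on $\mathbb R$ is $\mathrm{PF}_n$ if $\det[f(x_i-y_j)]_{i,j\le r}\ge0$ whenever $r\le n$, $x_1<\dots<x_r$ and $y_1<\dots<y_r$. The supremum of such $n$ is the *order* of $f$. A power series $\sum h_kz^k$ is $\mathrm{PF}_n$ if all minors of size at most $n$ of the matrix $(h_{i-j})$ are nonnegative.

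### Previous results

Infinite order was classified by Schoenberg [Sc] for densities, and by Aissen–Schoenberg–Whitney, Edrei and Thoma [ASW, E, T] for series. The class $\mathrm{PF}_2$ consists of the log-concave functions. No comparable description by transforms is known for finite $n$ (see [FKK]), and exact orders have been found one family at a time.

- A gamma density of shape $b$ is $\mathrm{PF}_n$ if and only if $b$ is an integer or $b>n-1$ [Ka]. For beta kernels see [DM, S1]. It follows that a convolution of gamma densities is $\mathrm{PF}_n$ if *each* noninteger shape exceeds $n-1$ [FKK].
- Simon [S1] found the order for the logarithm of a product of one beta and one gamma variable. The answer is a staircase in the parameter plane.
- Simon [S2] found the order for logarithms of positive stable variables, solving a problem of Karlin.

The Edrei–Thoma theorem also classifies the specializations of the ring of symmetric functions that are nonnegative on Schur functions. Yeliussizov [Y2] extended it to stable Grothendieck polynomials. For the dual Grothendieck polynomials $g_\lambda$, defined in Section 2, he described a class of positive specializations and left its completeness as a conjecture.

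Two further results are related. Ferroni, Morales and Panova [FMP] proved the positivity of the specializations $(1-z)^{-t}$, $t\ge0$. Gorin and Korotkikh [GK] constructed a wide family of positive harmonic functions, parametrized by analytic functions, for the Markov chain of Section 4.3, and left its completeness open.

### New results

Put $E_\alpha(z)=(1-z)/(1-(1+\alpha)z)$.

**Theorem 1.** For a real formal power series $H=1+h_1z+\cdots$, the following are equivalent.

(a) $H(z)/(1-z)^{n-1}$ is $\mathrm{PF}_n$ for every $n\ge1$.

(b) $g_\lambda[H]\ge0$ for every partition $\lambda$.

(c) $g_{\lambda/\mu}[H]\ge0$ for every skew shape $\lambda/\mu$.

(d) There are a finite positive measure $\nu$ on $[0,1]$ and summable sequences $\alpha_i,\beta_i\ge0$ such that
$$H(z)=\exp\Big(\int_{[0,1]}\frac{z}{1-az}\,\nu(da)\Big)\prod_iE_{\alpha_i}(z)\prod_i(1+\beta_iz).$$

Unlike the Edrei–Thoma list, this one contains an arbitrary measure. The proof does not use the Edrei–Thoma theorem, which follows as a corollary.

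*Bondesson's class* consists of the infinitely divisible laws on $[0,\infty)$ with completely monotone Lévy density [B].

**Theorem 2.** A random variable $X\ge0$ is in Bondesson's class if and only if, for every $n\ge2$, the function
$$f_n(x)=\mathbb E\big[(x-X)^{n-2};\,X\le x\big]$$
is $\mathrm{PF}_n$.

Say that a real random variable has *phases* $\varphi_\pm:(0,\infty)\to[0,\infty)$ if it is infinitely divisible with Lévy density
$$\int_0^\infty e^{-t|x|}\varphi_\pm(t)\,dt\qquad(\pm x>0).$$
A Gaussian part and a drift are allowed. A *counting function* is a function equal almost everywhere to a nondecreasing integer-valued one. Schoenberg's theorem says that the $\mathrm{PF}_\infty$ densities are those having two counting functions as phases. The next theorem is its counterpart at each finite order.

**Theorem 3.** Let $X$ be nonconstant with phases $\varphi_\pm$, let $n\ge2$, and put $t_\pm=\operatorname{ess\,inf}\{t:\varphi_\pm(t)>n-1\}\in[0,\infty]$.

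(i) If both functions $\min(\varphi_\pm,n-1)$ are counting functions, then $X$ has a $\mathrm{PF}_n$ density.

(ii) If $X$ has a $\mathrm{PF}_n$ density, then $\varphi_\pm$ is a counting function on $(0,t_\pm)$.

Hence the condition in (i) is necessary and sufficient whenever $\varphi_\pm\ge n-1$ a.e. on $(t_\pm,\infty)$.

Section 6 gives the applications. We do not claim a description of all $\mathrm{PF}_n$ functions for fixed $n$, or of the full Martin boundary studied in [GK].

In Theorem 1, the implication (d)⇒(c) is the easy one and is close to the work cited above. The new content is its converse and the equivalence with (a). To prove the converse, we extract a concave "surface tension" from rectangular shapes. Its curvature defines $\nu$, and we recover $H$ by integrating the surface tension along the limit shape of a random growth model.

## 2. Dual Grothendieck polynomials

Following Lam and Pylyavskyy [LP], let
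$$g_{\lambda/\mu}(x_1,x_2,\dots)=\sum_T\prod_i x_i^{\#\{\text{columns of }T\text{ containing }i\}},$$
where $T$ runs over the fillings of $\lambda/\mu$ by positive integers that weakly increase along rows and columns. This function is symmetric [LP], so it is a polynomial in the complete symmetric functions. Replacing these by the coefficients $h_k$ defines $g_{\lambda/\mu}[H]$. Schur functions $s_\lambda[H]$ are evaluated in the same way.

For $(x,b)\in\mathbb Z^2$ put $h(x,b)=[z^x]\,H(z)(1-z)^{-b}$, so that
$$h(x,b)-h(x-1,b)=h(x,b-1).\tag{1}$$
We use four standard facts. The first two follow from the definition.

**(F1)** $g_{\lambda/\mu}$ depends only on the shape and is multiplicative over its connected components. Also $g_{\lambda/\mu}[1/(1-z)]=1$, and $g_{\lambda/\mu}[1]=0$ for nonempty shapes.

**(F2)** $g_{\lambda/\mu}[HK]=\sum_{\mu\subset\kappa\subset\lambda}g_{\lambda/\kappa}[H]\,g_{\kappa/\mu}[K]$.

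**(F3)** (Jacobi–Trudi formula [AY, Ki].) If $\mu\subset\lambda$ and $\lambda$ has at most $n$ rows, then
$$g_{\lambda/\mu}[H]=\det\big[h(\lambda_i-\mu_j-i+j,\ i-j)\big]_{i,j\le n}.$$

**(F4)** A series $K$ with $K(0)=1$ is $\mathrm{PF}_n$ if and only if $s_\lambda[K]\ge0$ for all $\lambda$ with at most $n$ rows. Indeed, the Toeplitz minors are skew Schur functions, and the Littlewood–Richardson rule applies.

## 3. Equivalence of (a), (b) and (c)

A *chain* is a sequence $\mathbf u=((x_i,b_i))_{i\le n}$ in $\mathbb Z^2$ with $x_1>\dots>x_n$ and $b_1\le\dots\le b_n$. We call the $b_i$ its *levels*. A chain is *standard* if $b_i=i$. For chains $\mathbf u$ and $\mathbf v=((y_j,c_j))_{j\le n}$ put
$$D(\mathbf u,\mathbf v)=\det[h(u_i-v_j)].$$
The determinants in (F3) correspond to standard chains. Setting $u^\vee_i=(0,n+1)-u_{n+1-i}$ gives the symmetry
$$D(\mathbf u,\mathbf v)=D(\mathbf v^\vee,\mathbf u^\vee).\tag{2}$$
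By (1) and unitriangular column operations,
$$D\big(\mathbf u,((y-j,c_j))_j\big)=D\big(\mathbf u,((y-j,1))_j\big)\quad\text{if }1\le c_j\le j\text{ for all }j.\tag{3}$$
These identities and the next lemma also hold when $H$ is a Laurent series converging in a punctured disc.

**Lemma 4.** If $b_i\ge i$ for all $i$, then $D(\mathbf u,\mathbf v)$ is a nonempty sum of terms $D(\tilde{\mathbf u},\mathbf v)$ with $\tilde{\mathbf u}$ standard. If $b_n=n$, then $\tilde u_n=u_n$ in every term.

*Proof.* Take the largest $l$ with $b_l>l$ and the least $m$ with $b_m=b_l$.

If $m=n$, then by (1) row $n$ is the sum of the rows indexed by $(x,b_n-1)$ with $x\le x_n$.

If $m<n$, then $b_{m+1}=b_m$. This is clear for $m<l$, and for $m=l$ it follows from $l<b_l\le b_{l+1}=l+1$. Subtracting row $m+1$ turns row $m$ into the sum of the rows indexed by $(x,b_m-1)$ with $x_{m+1}<x\le x_m$.

In both cases we obtain chains with $b_i\ge i$ and smaller $\sum b_i$. Repeat. ∎

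The implication (c)⇒(b) is trivial.

**Proof of (b)⇒(a).** Let $\lambda$ have at most $n$ rows. By (3),
$$s_\lambda\big[H/(1-z)^{n-1}\big]=D\big(((\lambda_i-i,n))_i,\ ((-j,j))_j\big).$$
By Lemma 4 and (F3), this is a sum of numbers $g_\kappa[H]$. Apply (F4). ∎

**Proof of (a)⇒(c).** We adapt Fekete's argument for contiguous minors. The coefficients of $H/(1-z)$ are positive and log-concave, so $H$ has positive radius of convergence. Replace $H$ by $H_\varepsilon=He^{\varepsilon(z+1/z)}$, with $\varepsilon>0$.

All Toeplitz minors of $e^{\varepsilon(z+1/z)}$ are positive. Indeed, the matrix of $r\times r$ minors is $e^{\varepsilon A_r}$, where $A_r$ is the adjacency matrix of the connected graph on $r$-subsets of $\mathbb Z$ in which one element moves by one step. By Cauchy–Binet, all $n\times n$ Toeplitz minors of $H_\varepsilon/(1-z)^{n-1}$ are therefore positive.

We prove the following for $H_\varepsilon$, by induction on $n$:
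$$D(\mathbf u,\mathbf v)>0\quad\text{for all chains of length $n$ with }c_i\le i\le b_i.\tag{4}$$
Letting $\varepsilon\to0$ then gives (c). By Lemma 4 and (2), it is enough at each stage to treat standard chains. The case $n=1$ is clear. Assume (4) for $n-1$.

*Claim.* Fix $\mathbf u$ with $b_i\ge i$. If $D(\mathbf u,((y-j,1))_j)>0$ for all $y$, then $D(\mathbf u,\mathbf v)>0$ for all chains $\mathbf v$ with $1\le c_j\le j$.

We induct lexicographically on $\big(y_1-y_n,\ \sum_j(y_j-y_n)\big)$. If the $y_j$ are consecutive, use (3). Otherwise choose $j<n$ with $y_j-y_{j+1}\ge2$, and insert the column $r=(y_j-1,c_j)$ after $v_j$.

In the resulting $n\times(n+1)$ matrix, let $[a]$ be the minor omitting column $a$. Let $[a,b]$ be the minor omitting columns $a,b$ and the first row. The three-term Plücker relation reads
$$[r]\,[v_j,v_n]=[v_j]\,[r,v_n]+[v_n]\,[v_j,r].$$
In each of the three smaller minors, the $i$-th row has level at least $i+1$ and the $i$-th column has level at most $i+1$. After shifting all levels by $-1$, these minors are positive by (4) for $n-1$.

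The column chains of $[v_j]$ and $[v_n]$ satisfy $1\le c_i\le i$ and precede $\mathbf v$ in the inner induction. So these two minors are positive too, and $D(\mathbf u,\mathbf v)=[r]>0$. This proves the claim.

Apply the claim first to $\mathbf u=((x-i,n))_i$, for which its hypothesis is the Toeplitz positivity above. By (2), the conclusion supplies the hypothesis of the claim for every standard $\mathbf u$. A second application gives $D>0$ for all pairs of standard chains. ∎

Let $\mathcal C$ be the class of series satisfying (a)–(c). It is closed under coefficientwise limits and, by (F2), under products.

## 4. The classification

### 4.1. Conjugation and the implication (d)⇒(c)

Define a linear functional $\mathcal L$ on $\mathbb R[a]$ by $\mathcal L(a^{k-1})=[z^k]\log H$, so that $\log H=\mathcal L\big(z/(1-az)\big)$. The next lemma extends the linear-term argument of [FMP].

**Lemma 5.** Index matrices by the partitions contained in a fixed partition. Then $(g_{\lambda/\mu}[H])=\exp A$, where
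$$A_{\lambda\mu}=\mathcal L\big(a^{c-1}(1-a)^{r-1}\big)$$
if $\lambda/\mu$ is nonempty and connected with $c$ columns and $r$ rows, and $A_{\lambda\mu}=0$ otherwise.

*Proof.* By (F2), the matrices $(g_{\lambda/\mu}[H^t])$ form a one-parameter group with entries polynomial in $t$. We compute the derivative at $t=0$. It vanishes for disconnected shapes by (F1).

For a connected shape, use (F3) with $n=r$. At $t=0$ the entries with $j\ge i$ vanish, and the entries $(i+1,i)$ equal $1$. So only the cofactor of $(1,r)$ is nonzero, and the derivative is
$$(-1)^{r-1}[z^{c+r-1}]\,(1-z)^{r-1}\log H=\mathcal L\big(a^{c-1}(1-a)^{r-1}\big).\qquad∎$$

The multiplicative involution $H^*(z)=1/H\big(z/(z-1)\big)$ corresponds to $a\mapsto1-a$. Writing $\lambda'$ for the conjugate partition, Lemma 5 gives the known symmetry
$$g_{\lambda'/\mu'}[H]=g_{\lambda/\mu}[H^*].\tag{5}$$
Thus $\mathcal C$ is stable under $*$. Note that $1/(1-z)$ is fixed by $*$ and that $E_\alpha=(1+\alpha z)^*$.

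The exponential factor in (d) has $A\ge0$, so it lies in $\mathcal C$. The series $1+\beta z$ satisfies (a), because it and $1/(1-z)$ are $\mathrm{PF}_\infty$. Hence $E_\alpha\in\mathcal C$ too. Taking products and limits proves (d)⇒(c).

From now on $H\in\mathcal C$, and we prove (d).

### 4.2. Removing poles and zeros

This step follows [ASW]. Suppose that $H$ has radius of convergence $1/(1+\alpha)<1$. For $n\ge1$, the series $K=H/(1-z)^n=\sum k_mz^m$ is $\mathrm{PF}_{n+1}$. Its coefficients are log-concave, so $k_{m+1}/k_m\to1+\alpha$.

If $\lambda$ has at most $n$ rows, column operations in the Jacobi–Trudi determinant give
$$0\le\lim_{N\to\infty}s_{(N,\lambda)}[K]/k_N=s_\lambda\big[(1-(1+\alpha)z)K\big].$$
By (F4), $H_1=H/E_\alpha$ satisfies (a). Its linear coefficient is $h_1-\alpha\ge0$.

Iterate as long as the radius is less than $1$. We obtain series $H_m\in\mathcal C$, numbers $\alpha_i$ with $\sum\alpha_i\le h_1$, and a factorization $H=H_\infty\prod E_{\alpha_i}$ with $H_\infty\in\mathcal C$. If the process is infinite, then $H_\infty\le H_m$ coefficientwise and the radius of $H_m$ tends to $1$. So in all cases $H_\infty$ has radius at least $1$.

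Applying the same procedure to $H_\infty^*$ gives $H_\infty=\tilde H\prod(1+\beta_iz)$, where $\tilde H\in\mathcal C$ and $\tilde H^*$ has radius at least $1$. Also $\tilde H\le H_\infty$ coefficientwise. We may therefore assume that
$$H\in\mathcal C,\quad\text{and both $H$ and $H^*$ converge in the open unit disc.}\tag{6}$$
It remains to show that $\log H=\int z(1-az)^{-1}\nu(da)$ for a finite positive measure $\nu$ on $[0,1]$.

Put
$$W(\lambda/\mu)=g_{\lambda/\mu}[H/(1-z)]=\sum_\kappa g_{\lambda/\kappa}[H]=\sum_\kappa g_{\kappa/\mu}[H],$$
where both sums run over $\mu\subset\kappa\subset\lambda$. By (c), $W\ge1$, and $W$ increases with $\lambda$ and decreases with $\mu$. In particular,
$$W(\lambda)\ge W(\theta)\quad\text{for every skew shape }\theta\subset\lambda.\tag{7}$$

**Lemma 6.** Fix $\lambda$ and put $w(i,j)=W((\lambda_{i+1},\dots,\lambda_j))$. For $i\le k\le l\le j$,
$$w(i,j)\,w(k,l)\le w(i,l)\,w(k,j).\tag{8}$$
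Let $\lambda^{(m)}$ be $\lambda$ with its first $m$ rows and $m$ columns deleted. For every $\eta>0$ there is a constant $C_{m,\eta}$, independent of $\lambda$, such that
$$W(\lambda)\le C_{m,\eta}\,e^{\eta(\lambda_1+\lambda_1')}\,W(\lambda^{(m)}).\tag{9}$$

*Proof.* If $\lambda$ has $n\ge2$ nonzero rows, the Desnanot–Jacobi identity applied to (F3) gives
$$\begin{aligned}&w(0,n-1)\,w(1,n)-w(0,n)\,w(1,n-1)\\&\qquad=g_{(\lambda_1+1,\dots,\lambda_{n-1}+1)}[H]\;g_{(\lambda_2-1,\dots,\lambda_n-1)}\big[H/(1-z)^2\big]\ge0.\end{aligned}$$
If $\lambda_n=0$, the left side vanishes. Apply this to intervals of rows and telescope to get (8).

Taking $k=l$ in (8) lets us remove the first row at the cost of a factor $h_0+\dots+h_{\lambda_1}$. By (6), this factor grows subexponentially in $\lambda_1$. By (5), the same holds for columns. This gives (9). ∎

### 4.3. A growth model

Fix $q\in(0,1)$ and $p=1-q$. Let the $\xi_{i,t}$ be independent, with $\mathbb P(\xi=k)=pq^k$ for $k\ge0$. Define random partitions by $\lambda(0)=\varnothing$ and
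$$\lambda_i(t+1)=\min\big(\lambda_i(t)+\xi_{i,t},\ \lambda_{i-1}(t)\big),\qquad\lambda_0\equiv\infty.$$
This is the totally asymmetric exclusion process with geometric jumps. The next lemma is a form of the Cauchy identity for Grothendieck polynomials (see [Y1]). We prove it directly.

**Lemma 7.** $\mathbb E\,W(\lambda(t))=H(q)^t$.

*Proof.* Let $\tilde\lambda$ be obtained from $\lambda$ in one step. We show that $\mathbb EW(\tilde\lambda)=H(q)W(\lambda)$.

Let $n$ be one more than the number of rows of $\lambda$. Write $\langle f\rangle=\frac1{2\pi i}\oint H(1/w)f(w)\,dw$, integrating over a circle with $1<|w|<1/q$, and put $e_i=w^{\lambda_i}(w-1)^{-i}$. By (F3) and column operations,
$$W(\lambda)=\det\big[\langle e_i\,w^{j-1}\rangle\big],$$
where the size may be $n$ or $n-1$. The same formula of size $n$ holds for $\tilde\lambda$, with functions $\tilde e_i$.

The rows of $\tilde\lambda$ are independent. Summing a geometric series gives
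$$\mathbb E\,\tilde e_i=\frac{p\,e_i-q^{\lambda_{i-1}-\lambda_i+1}e_{i-1}}{1-qw},$$
where the second term is absent for $i=1$. Row operations then give
$$\mathbb EW(\tilde\lambda)=\det\Big[\Big\langle \frac{p\,e_i\,w^{j-1}}{1-qw}\Big\rangle\Big]_{i,j\le n}.$$

Replace the polynomials $1,w,\dots,w^{n-1}$ by $(1-qw),\dots,(1-qw)w^{n-2},1$. This multiplies the determinant by $q^{n-1}$. The upper left block of size $n-1$ now has determinant $p^{n-1}W(\lambda)$.

Since $e_n=(w-1)^{-n}$, expanding the contour to infinity shows that the first $n-1$ entries of the last row vanish. The last entry is $H(q)(q/p)^{n-1}$, from the pole at $1/q$. The result follows. ∎

We need the limit shape of $\lambda(t)$. In one time step, each row attempts to add its permitted boxes one by one and stops at the first failure. Let $\zeta_{ik}$ count the failures at the box in row $i$ and column $k$. These variables are independent, with $\mathbb P(\zeta=m)=qp^m$. The time $T(i,k)$ at which the box appears satisfies
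$$T(i,k)=\max\big(T(i,k-1),\,T(i-1,k)+1\big)+\zeta_{ik},$$
with zero boundary values. Hence $T(i,k)=i+G(i,k)$, where $G(i,k)$ is the largest sum of $\zeta$ along a directed lattice path from $(1,1)$ to $(i,k)$.

The shape theorem for geometric last passage percolation [J, Theorem 1.1] states that, for $x,y>0$,
$$t^{-1}G(\lfloor ty\rfloor,\lfloor tx\rfloor)\longrightarrow\frac{p(x+y)+2\sqrt{pxy}}{q}=\omega(x,y)-y,\qquad \omega(x,y)=\frac{(\sqrt y+\sqrt{px})^2}{q},\tag{10}$$
in probability and in expectation.

In particular, for some $c>0$, the partition $\lambda(t)$ contains a square of side $\lfloor ct\rfloor$ with probability tending to $1$. Lemma 7 with $q=1/2$ and (7) then give a constant $C>0$, depending only on $H$, such that
$$W(\lambda)\le e^{C(\lambda_1+\lambda_1')}\quad\text{for all }\lambda.\tag{11}$$

**Lemma 8.** Let $x,y\ge0$ with $\omega(x,y)>1$, and let $M>0$. There is an $m$ such that, for all large $t$,
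$$\mathbb P\big((m+\lfloor ty\rfloor+1,\ m+\lfloor tx\rfloor+1)\in\lambda(t)\big)\le e^{-Mt}.$$

*Proof.* We use disjoint strips, as in Kesten [Ke]. The event forces $G\le t(1-y)$ at this box.

Suppose $x,y>0$. By (10), we can choose $L$ such that a block with $\lfloor Ly\rfloor$ rows and $\lfloor Lx\rfloor$ columns has mean passage time greater than $L(1-y)$. Tile the quadrant by such blocks. Let $U_l$ be the sum of the passage times of the blocks in positions $(j,j+l)$, $1\le j\le\lfloor t/L\rfloor$.

The variables $U_0,\dots,U_{r-1}$ are independent, and $G\ge\max_lU_l$ if $m\ge rLx$. By Cramér's bound, $\mathbb P(U_l\le t(1-y))\le e^{-ct}$ for large $t$, with $c>0$ independent of $r$. Take $r\ge M/c$.

If $y=0$, use the sums of $\zeta$ along the first $r$ rows instead. If $x=0$, use the first $r$ columns. In both cases their means are $t(\omega(x,y)-y)+O(1)$. ∎

### 4.4. Surface tension

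Let $S(k,n)$ be the value of $W$ on the rectangle with $k$ columns and $n$ rows. Placing two rectangles corner to corner and using (7) and (F1) gives
$$S(k+\tilde k,n+\tilde n)\ge S(k,n)\,S(\tilde k,\tilde n).$$
So $\log S$ is nonnegative, nondecreasing and superadditive, and it is at most $C(k+n)$. By Fekete's lemma there is a finite function $F\ge0$ on $(0,\infty)^2$ such that
$$t^{-1}\log S(k_t,n_t)\to F(x,y)\quad\text{whenever }(k_t,n_t)/t\to(x,y).$$
This function is homogeneous of degree one and superadditive, hence concave.

Put $f(a)=F(a,1-a)$. Define a positive measure by $\nu(da)=-a(1-a)f''(da)$ on $(0,1)$, with $\nu\{0\}=f(0+)$ and $\nu\{1\}=f(1-)$. The Green function representation of the concave function $f$ gives
$$F(x,y)=\int_{[0,1]}\min\Big(\frac xa,\frac y{1-a}\Big)\,\nu(da).\tag{12}$$
Taking $x=y=1$ shows that $\nu$ is finite. We extend $F$ continuously to the closed quadrant.

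A *polygon* is a sequence $P$ of points $P_j=(x_j,y_j)$, with $x_0>\dots>x_N=0$ and $0=y_0<\dots<y_N$, that lie on the graph of a convex function. Put
$$F(P)=\sum_{j=1}^NF(x_{j-1}-x_j,\ y_j-y_{j-1}).$$
Let $\Lambda_t(P)$ be the partition whose $i$-th row has length $\lfloor tx_{j-1}\rfloor$ for $\lfloor ty_{j-1}\rfloor<i\le\lfloor ty_j\rfloor$.

**Lemma 9.** $\log W(\Lambda_t(P))=tF(P)+o(t)$. The same holds if the corners are moved by $O(1)$.

*Proof.* The partition contains $N$ rectangles placed corner to corner, with diagonals $t[P_{j-1},P_j]$ up to rounding. So (7) gives the lower bound.

For the upper bound we induct on $N$. The case $N=1$ is the definition of $F$. For $N\ge2$, let the line $P_0P_1$ meet the $y$-axis at $(0,\bar y)$. By convexity, $y_1<\bar y\le y_N$. Apply (8) with $i=0$, $k=\lfloor ty_1\rfloor$, $l=\lfloor t\bar y\rfloor$ and $j=\lfloor ty_N\rfloor$:
$$W(\Lambda_t(P))\le\frac{w(0,l)}{w(k,l)}\,w(k,j).$$
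By monotonicity, $\log w(0,l)\le tF(x_0,\bar y)+o(t)$.

By convexity, rows $k+1,\dots,l$ contain, up to $O(1)$, the right triangle with legs $tx_1$ and $t(\bar y-y_1)$. For any fixed $R$ and large $t$, they therefore contain $R-2$ rectangles placed corner to corner, with sides asymptotic to $1/R$ times these legs. Using (7) and letting $R\to\infty$ gives
$$\log w(k,l)\ge tF(x_1,\bar y-y_1)-o(t).$$

The vectors $(x_0,\bar y)$ and $(x_1,\bar y-y_1)$ are parallel, so by homogeneity
$$F(x_0,\bar y)-F(x_1,\bar y-y_1)=F(x_0-x_1,y_1).$$
The induction hypothesis bounds $w(k,j)$, which completes the proof. ∎

### 4.5. Recovering $H$

The curve $\Sigma=\{\omega=1\}$ is convex. Parametrize it by $x=\frac qp(1-\theta)^2$, $y=q\theta^2$, for $0\le\theta\le1$. As polygons $P$ inscribed in $\Sigma$ are refined, $F(P)$ tends to
$$I=2q\int_0^1F\Big(\frac{1-\theta}p,\ \theta\Big)d\theta.$$
The function $\theta\mapsto\min\big(\frac{1-\theta}{pa},\frac\theta{1-a}\big)$ is a tent of height $1/(pa+1-a)=1/(1-aq)$. So (12) gives
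$$I=\int_{[0,1]}\frac q{1-aq}\,\nu(da).$$
We show that $\log H(q)=I$ for $0<q<e^{-2C}$. This identifies the power series and proves (d).

*Lower bound.* Let $P$ be inscribed in $(1-\varepsilon)\Sigma$, and fine enough that $\omega(x_{j-1},y_j)<1$ for all $j$. By (10), $\Lambda_t(P)\subset\lambda(t)$ with probability tending to $1$. Lemmas 7 and 9 give $\log H(q)\ge F(P)$. Refining $P$ and letting $\varepsilon\to0$ gives $\log H(q)\ge I$.

*Upper bound.* Let $P$ be inscribed in $(1+\varepsilon)\Sigma$. Put $Z_t=\lambda_1(t)+\lambda_1'(t)$, so that $Z_t\le t+\sum_{s<t}\xi_{1,s}$. Since $qe^{2C}<1$, there is an $M$ with $\mathbb Ee^{2CZ_t}\le e^{Mt}$.

Let $B_t$ be the event $\lambda(t)^{(m)}\not\subset\Lambda_t(P)$. It is the union of the events of Lemma 8 for the points $P_0,\dots,P_N$. So we can fix $m$ with $\mathbb P(B_t)\le e^{-Mt}$ for large $t$. By (11) and Cauchy–Schwarz, $\mathbb E[W(\lambda(t));B_t]\le1$.

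Outside $B_t$ we use (9) and (7). For small $\eta>0$ and large $t$, Lemma 7 gives
$$H(q)^t\le1+C_{m,\eta}\,\big(e^\eta\,\mathbb Ee^{\eta\xi}\big)^t\,W(\Lambda_t(P)).$$
Let $t\to\infty$ and then $\eta\to0$. Lemma 9 gives $\log H(q)\le F(P)$. Refining $P$ and letting $\varepsilon\to0$ gives $\log H(q)\le I$.

This completes the proof of Theorem 1. ∎

**Remark.** In (d) we have $\log H=\int z(1-az)^{-1}\tilde\nu(da)$, where $\tilde\nu$ is $\nu$ plus the Lebesgue measures of the intervals $[1,1+\alpha_i]$ and $[-\beta_i,0]$. This compactly supported measure is determined by its moments. So the parameters are unique, up to reordering and zero terms.

If $H$ is $\mathrm{PF}_\infty$, then $H(Rz)\in\mathcal C$ for every $R>0$. Hence $\tilde\nu$ consists of an atom at $0$ and, on each side of $0$, an integer-valued density that is nonincreasing in $|a|$. This says that $H=e^{\gamma z}\prod(1+b_iz)/(1-a_iz)$ with nonnegative summable parameters, which is the Edrei–Thoma theorem.

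## 5. Densities

Call a probability law $\mathrm{PF}_n$ if its convolution with every nondegenerate Gaussian has a $\mathrm{PF}_n$ density. Such laws are closed under convolution, translation, reflection and weak limits, and they include all laws with a $\mathrm{PF}_n$ density.

Conversely, for $n\ge2$ a nondegenerate $\mathrm{PF}_n$ law is a weak limit of log-concave laws, so it has a log-concave density. Its Gaussian smoothings converge at all but at most two points. Hence the right-continuous version of this density is $\mathrm{PF}_n$.

**Proposition 10.** Let $n\ge2$, and let $\mathbf e_1,\dots,\mathbf e_{n-1}$ be exponential variables with rates $a_1\le\dots\le a_{n-1}=a$. Let $Y$ be infinitely divisible with Lévy density $e^{-ax}\ell(x)\mathbf 1_{x>0}$, where $\ell$ is completely monotone. If these variables are independent, the law of $\mathbf e_1+\dots+\mathbf e_{n-1}+Y$ is $\mathrm{PF}_n$.

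*Proof.* By Bernstein's theorem, the Lévy density equals $\int_{[a,\infty)}te^{-tx}\pi(dt)$ for a positive measure $\pi$. By truncation and the closure properties, we may assume that $\pi$ is finite and $Y$ is compound Poisson.

Replace each jump of $Y$ and each $\mathbf e_k$ by the integer part of its ratio to $\varepsilon$. Let $Q(z)$ be the generating function of the resulting sum. Then $Q(e^{\varepsilon a}z)$ is a positive multiple of
$$(1-z)^{-(n-1)}\prod_{k<n}E_{\alpha_k}(z)\ \exp\int(1-e^{-\varepsilon t})\frac{u_tz}{1-u_tz}\,\pi(dt),$$
where $\alpha_k=e^{\varepsilon(a-a_k)}-1\ge0$ and $u_t=e^{-\varepsilon(t-a)}\in(0,1]$. By Theorem 1, $Q$ is $\mathrm{PF}_n$.

Rescale this law to $\varepsilon\mathbb Z$ and convolve it with a fixed Gaussian. By Cauchy–Binet, the resulting density has nonnegative minors of size at most $n$ on $\varepsilon\mathbb Z$. As $\varepsilon\to0$, these densities converge uniformly to the Gaussian smoothing of the required law. ∎

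### Proof of Theorem 2

Let $X$ be in Bondesson's class. Then $e^{-x}f_n(x)$ is proportional to the density in Proposition 10, with all rates equal to $1$ and with $Y$ having law proportional to $e^{-x}\mathbb P(X\in dx)$. So $f_n$ is $\mathrm{PF}_n$.

Conversely, suppose that every $f_n$ is $\mathrm{PF}_n$. Put $\Phi(s)=\mathbb Ee^{-sX}$, $k(x)=e^{-x}f_n(x)$ and $m_j=\int x^jk(x)\,dx/j!$. Then
$$\sum_j m_jz^j=(n-2)!\,\frac{\Phi(1-z)}{(1-z)^{n-1}}.$$
The kernel $u^i$ is totally positive. So, by the composition formula, the kernel
$$(i,y)\longmapsto\int_0^\infty\frac{u^i}{i!}\,k(u-y)\,du=\sum_{j\le i}m_{i-j}\frac{y^j}{j!}\qquad(y\ge0)$$
has nonnegative minors of size $n$. Divide by the Vandermonde determinant and let $y_1,\dots,y_n\to0$. We get $\det[m_{i_a-b+1}]_{a,b\le n}\ge0$ for all $i_1<\dots<i_n$. By (F4), the series $H(z)=\Phi(1-z)/\Phi(1)$ satisfies (a), the case $n=1$ being obvious.

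Since $H$ is analytic and positive on $(-\infty,1)$, there are no factors $E_\alpha$ or $1+\beta z$ in (d). Differentiating (d) gives
$$-\frac{\Phi'(s)}{\Phi(s)}=\int\frac{\nu(da)}{(1-a+as)^2}=\nu\{0\}+\int_0^\infty e^{-sx}\,x\,\ell(x)\,dx,$$
where $\ell(x)=\int_{(0,1]}a^{-2}e^{-x(1-a)/a}\nu(da)$. Thus $X$ is infinitely divisible with the completely monotone Lévy density $\ell$. ∎

### Proof of Theorem 3

**(i)** By convolution and reflection we may assume that $\varphi_-=0$. Since $\int_0^1\varphi_+(t)\,dt/t<\infty$, the hypothesis says that
$$\min(\varphi_+,n-1)=\sum_{k\le m}\mathbf 1_{(a_k,\infty)},\qquad 0<a_1\le\dots\le a_m,\quad m\le n-1.$$
The function $\mathbf 1_{(a,\infty)}$ is the phase of an exponential variable of rate $a$. If $m<n-1$, then $\varphi_+$ equals this sum and $X$ is $\mathrm{PF}_\infty$. If $m=n-1$, the rest of $\varphi_+$ is nonnegative and vanishes on $(0,a_{n-1})$, so Proposition 10 applies.

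**(ii)** It suffices to treat $\varphi_+$. The *abscissa* of an integrable $f\ge0$ is $\sup\{s:\int e^{sx}f(x)\,dx<\infty\}$. Say that $f$ has property $(*_m)$ if $\det[f(x_i-j)]_{i,j\le r}\ge0$ for all $r\le m$ and $x_1<\dots<x_r$.

Let $\rho_0$ be the density of $X$. We construct nonzero integrable functions $\rho_k$ with property $(*_{n-k})$, for $k<n$.

Given $\rho_{k-1}$, let $u$ be its convolution with the standard Gaussian density. Then $u$ is positive and continuous, and has property $(*_{n-k+1})$. The ratio $u(x-1)/u(x)$ therefore increases to a limit $e^{a_k}$. Here $a_k\in(0,\infty]$ is the common abscissa of $u$ and $\rho_{k-1}$. Put
$$\rho_k(x)=u(x)-e^{-a_k}u(x-1).$$
If $a_k=\infty$, then $\rho_k=u$ has the required property. Otherwise, in a determinant for $u$, divide the last row by its first entry and let its argument tend to $+\infty$. This row tends to $(e^{a_k(j-1)})_j$, and column operations give $(*_{n-k})$ for $\rho_k$.

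Let $a_n$ be the abscissa of $\rho_{n-1}$. Since $0\le\rho_k\le u$ at each step, $a_1\le\dots\le a_n$.

On the imaginary axis, the transform $M_*(s)=\int e^{sx}\rho_{n-1}(x)\,dx$ equals
$$M(s)\,e^{(n-1)s^2/2}\prod_{k<n}(1-e^{s-a_k}),\tag{13}$$
where $M(s)=\mathbb Ee^{sX}$. The Lévy–Khintchine formula reads
$$\log M(s)=\sigma s^2+bs+\sum_\pm\int_0^\infty\Big(\frac1{t\mp s}-\frac1t\mp\frac s{1+t^2}\Big)\varphi_\pm(t)\,dt.\tag{14}$$
So (13) extends to a zero-free analytic function on $0<\operatorname{Im}s<\pi$, which agrees with $M_*$ for $0<\operatorname{Re}s<a_n$. At a.e. $t>0$, a continuous branch of its argument has boundary value $\pi\psi(t)$, where
$$\psi(t)=\varphi_+(t)-\#\{k<n:a_k<t\}.$$

Since $M_*$ is analytic and positive on $(0,a_n)$, the function $\psi$ is a.e. constant there. The constant is $0$, because $\int_0^1\varphi_+(t)\,dt/t<\infty$. Thus on $(0,a_n)$ the phase $\varphi_+$ is a counting function bounded by $n-1$.

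It remains to show that $t_+\le a_n$. If not, then $a_n<\infty$ and $\psi\le0$ a.e. on some interval $J=(a_n,a_n+\delta)$. Convolve $\rho_{n-1}$ with the compound Poisson law whose positive phase is $|\psi|\mathbf 1_J$.

The total phase on $(0,a_n+\delta)$ is now $\#\{k<n:a_k<t\}$. By (14), this part of the phase produces only poles at the $a_k$, and the factors in (13) cancel them. So the transform of the convolution continues analytically along $(0,a_n+\delta)$.

The Laplace transform of a nonnegative function is singular at its abscissa [W, Ch. II, §5]. Hence the convolution has abscissa at least $a_n+\delta$. By Tonelli's theorem so does $\rho_{n-1}$, a contradiction. ∎

## 6. Exact orders

A smooth density is *bell-shaped* if it tends to $0$ at $\pm\infty$ and its $k$-th derivative changes sign exactly $k$ times, for every $k$. Kwaśnicki and Simon [KS] proved that every such density has phases for which $\varphi_\pm-k$ changes sign at most once, for every integer $k$. Generalized gamma convolutions, one- or two-sided, have nondecreasing phases [B]. In both cases the last statement of Theorem 3 applies for every $n$.

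**Corollary 11.** Let $n\ge2$. A bell-shaped density, or the density of a one- or two-sided generalized gamma convolution, is $\mathrm{PF}_n$ if and only if both functions $\min(\varphi_\pm,n-1)$ are counting functions.

For example, take a sum of independent gamma variables with rates $r_1<r_2<\cdots$ and shapes $b_1,b_2,\dots$. If $b_j$ is the first noninteger shape, the order is exactly
$$1+\lfloor b_1+\dots+b_j\rfloor.$$

Next let $Z$ be a product of positive powers of independent variables, of which $m$ are beta and the others gamma. The order of $\log Z$ is the order of total positivity of the multiplicative convolution kernel of $Z$.

**Corollary 12.** If the meromorphic function $M(s)=\mathbb EZ^{-s}$ has no zero, the order of $\log Z$ is infinite. Otherwise let $\tau$ be its first zero, and let $N$ be the number of its poles in $(0,\tau)$, counted with multiplicity. Then
$$N-m+1\le\operatorname{order}(\log Z)\le N.$$
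The order equals $N$ whenever poles outnumber zeros by at least $N-1$ in every interval $(0,t)$ with $t>\tau$. This always holds when $m=1$.

*Proof.* For a gamma variable $\boldsymbol\Gamma(c)$, the variable $-\log\boldsymbol\Gamma(c)$ has Lévy density $e^{-cx}/(x(1-e^{-x}))$ on $x>0$. Its phase is $N_c(t)=\#\{k\ge0:c+k<t\}$. For a beta variable $\mathbf B(a,b)$, the corresponding phase is $N_a-N_{a+b}$. Positive powers rescale $t$.

So for $-\log Z$ we have $\varphi_-=0$, and $\varphi_+(t)$ is the number of poles minus the number of zeros of $M$ in $(0,t)$. This phase increases to $N$ and drops at $\tau$. Theorem 3(ii) therefore excludes $\mathrm{PF}_{N+1}$.

Theorem 3(i) shows that the order is at least $1+\operatorname{ess\,inf}_{t>\tau}\varphi_+(t)$. Each function $N_a-N_{a+b}$ is nondecreasing up to $a+b$, and afterwards takes only the values $\lfloor b\rfloor$ and $\lceil b\rceil$. So it never falls more than $1$ below an earlier value, and the infimum is at least $N-m$. ∎

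In particular, let $Z=\mathbf B(a,b)\,\boldsymbol\Gamma(c_1)\cdots\boldsymbol\Gamma(c_r)$ and $d_j=a+b-c_j$. The order is infinite if $b$ is an integer or some $d_j$ is a nonnegative integer. Otherwise it equals
$$\lceil b\rceil+\sum_{j=1}^r\max(\lceil d_j\rceil,0).$$
For $r=1$ this is the staircase of [S1]. That staircase thus counts the poles of the Mellin transform that precede its first zero.

Finally, a positive $\alpha$-stable variable satisfies $\mathbb EZ_\alpha^s=\Gamma(1-s/\alpha)/\Gamma(1-s)$, so $\log Z_\alpha$ has phase $\varphi_+(t)=\lfloor t/\alpha\rfloor-\lfloor t\rfloor$. If $1/\alpha$ is an integer, this is a counting function and the order is infinite. Otherwise the phase increases to $N=\lfloor1/\alpha\rfloor$, drops at $t=1$, and afterwards stays at least $\lfloor t\rfloor(N-1)\ge N-1$. By Theorem 3 the order is $\lfloor1/\alpha\rfloor$, which recovers the answer to Karlin's problem given in [S2].
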